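\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Suf}{Suf}

\begin{document}

\title{Normal elements of Hecke monoids and parabolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein, Greenstein and Li proved that parabolic projections, and more generally all light homomorphisms of Hecke monoids, are parabolic. We give a short proof which does not use the classification of finite Coxeter groups. We show that an element of a finite Hecke monoid is parabolic exactly when the left ideal and the right ideal it generates are equal, and this property passes to quotients. It also passes to products, so the theorem of Berenstein--Kazhdan and He on the monoid of parabolic elements, on which the original proof depends, becomes a corollary.
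\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The purpose of this note is to give an elementary and uniform proof of the parabolicity theorem of Berenstein, Greenstein and Li~\cite{BGL}.

Fix a Coxeter matrix $M$ over a finite set $I$. The Coxeter group $W(M)$ carries a second product $\star$, for which the generators $s_i$, $i\in I$, are idempotent, and $(W(M),\star)$ is called the Hecke monoid (\S\ref{subs:Hecke}). Suppose that $K\subset I$ is of \emph{finite type}, that is, the subgroup $W_K(M)=\langle s_k: k\in K\rangle$ is finite, and let $w_\circ^K$ be its longest element. The \emph{$K$-parabolic} elements are
\[
w_{J;K}=w_\circ^Jw_\circ^K,\qquad J\subset K,
\]
the product being taken in the group. A homomorphism $\phi$ of Hecke monoids is \emph{parabolic} if, for every $K'$ of finite type, it takes $K'$-parabolic elements to $K$-parabolic ones, where $K$ indexes the generators occurring in the image of $W_{K'}$. It is \emph{light} if the image of each generator is a generator or $1$ (\S\ref{subs:homs}). The basic examples of light homomorphisms are the \emph{parabolic projections} $p_J$, $J\subset I$, which fix $s_j$ for $j\in J$ and send the other generators to $1$.

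\begin{theorem}[{\cite[Theorem~1.1]{BGL}}]\label{thm:main}
Every light homomorphism of Hecke monoids is parabolic. In particular, every parabolic projection is parabolic.
\end{theorem}

This result first appeared in~\cite{BGL24}. The proof in~\cite[\S\S4.1--4.3]{BGL} starts from the fact that the $K$-parabolic elements are closed under $\star$. Berenstein and Kazhdan~\cite[Proposition~2.30]{BK} obtained that fact for Weyl groups from unipotent bicrystals. He~\cite{He} proved it for all finite Coxeter groups by a type-by-type calculation, computer-assisted in the exceptional types. In~\cite{BGL} the case of $p_J$ is deduced from it by means of the Bruhat order. A general light homomorphism is then factored into homomorphisms of four kinds, two of which are examined one Coxeter type at a time.

We replace all of these steps by a description of parabolic elements in terms of the monoid alone. Borrowing a word from ring theory, we call an element $x$ of a monoid $\mathsf M$ \emph{normal} if $x\mathsf M=\mathsf Mx$.

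\begin{theorem}\label{thm:normal}
Let $K\subset I$ be of finite type. An element $x\in W_K(M)$ is $K$-parabolic if and only if it is normal in $(W_K(M),\star)$, that is,
\[
x\star W_K(M)=W_K(M)\star x.
\]
\end{theorem}

The proof (Section~\ref{sec:normal}) consists of two short lemmata on reduced expressions. Theorem~\ref{thm:main} follows at once (\S\ref{subs:light}), because surjective homomorphisms preserve normality and a light homomorphism maps each $W_{K'}$ \emph{onto} some $W_K$.

Products of normal elements are normal as well. We thus recover the theorem of~\cite{BK,He}, together with the formula for $p_J$ from~\cite[\S4.2]{BGL}. Neither is needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:monoid}
Let $L\subset I$ be of finite type.
\begin{enumerate}
\item[(a)] The $L$-parabolic elements form a commutative submonoid of $(W_L(M),\star)$. For $J,K\subset L$, the set $J\star_LK$ defined by $w_{J;L}\star w_{K;L}=w_{J\star_LK;L}$ is contained in $J\cap K$.
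\item[(b)] For all $J\subset I$ and $K\subset L$ we have $p_J(w_{K;L})=w_{(J\cap L)\star_LK;\,J\cap L}$.
\end{enumerate}
\end{corollary}

The ingredients of our argument are familiar. Lemma~\ref{lem:ideals} expresses the fact that multiplication by the longest element reverses the weak orders; compare \cite[Proposition~3.1.5]{BB} and \cite[Lemma~4]{He}. Elements having the same left and right divisors are called \emph{balanced} in Garside theory, where Godelle~\cite{God} uses them to define parabolic subgroups. Lemma~\ref{lem:balanced} is the Coxeter group version of that circle of ideas, and we claim no novelty for it. The anti-automorphism which gives commutativity in Corollary~\ref{cor:monoid} comes from \cite[Proposition~2.30(c)]{BK} (see also \cite[Lemma~5]{He}). What we believe to be new is Theorem~\ref{thm:normal} and its use to transport parabolic elements along homomorphisms and products.

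\section{Preliminaries}

This section lists everything that we use without proof. Notation follows~\cite{BGL}.

\subsection{Coxeter groups and parabolic subgroups}\label{subs:Cox}
Let $M=(m_{ij})_{i,j\in I}$ be a Coxeter matrix, let $W=W(M)$, and let $\ell$ be the length function of $W$. All reduced expressions of $w\in W$ involve the same generators; we write $\supp w\subset I$ for the set of their indices. For $J\subset I$, the subgroup $W_J=W_J(M)$ consists of the $w$ with $\supp w\subset J$. It is the Coxeter group of the submatrix $M_J=(m_{ij})_{i,j\in J}$, and its length function is the restriction of $\ell$ (see \cite[Corollary~1.4.8 and Proposition~2.4.1]{BB}).

If $J$ is of finite type, then $w_\circ^J$ is an involution and
\begin{equation}\label{eq:w0}
\ell(ww_\circ^J)=\ell(w_\circ^Jw)=\ell(w_\circ^J)-\ell(w),\qquad \ell(w_\circ^Jww_\circ^J)=\ell(w),\qquad w\in W_J.
\end{equation}
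Moreover, $w_\circ^J$ is the only $w\in W_J$ such that $\ell(ws_j)<\ell(w)$ for all $j\in J$ (see \cite[\S2.3]{BB}). When $W$ is finite we put $w_\circ=w_\circ^I$.

We call $u\in W$ a \emph{prefix} (respectively, a \emph{suffix}) of $w\in W$ if some reduced expression of $w$ begins (respectively, ends) with a reduced expression of $u$. The sets of prefixes and of suffixes of $w$ are
\[
\Pre(w)=\{u:\ell(u^{-1}w)=\ell(w)-\ell(u)\},\qquad
\Suf(w)=\{u:\ell(wu^{-1})=\ell(w)-\ell(u)\}.
\]

\subsection{Hecke monoids}\label{subs:Hecke}
The Hecke monoid of $M$ has generators $s_i$, $i\in I$, and its defining relations are $s_i\star s_i=s_i$ and the braid relations of $W$. We use its standard identification with the set $W$ (see \cite[\S\S1.2--1.3]{He} or \cite{Ken}). Under it, an element with reduced expression $s_{i_1}\cdots s_{i_r}$ equals $s_{i_1}\star\cdots\star s_{i_r}$, and
\begin{equation}\label{eq:star}
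s_i\star w=\text{the longer of $w$ and $s_iw$},\qquad
w\star s_i=\text{the longer of $w$ and $ws_i$}.
\end{equation}
Consequently, the submonoid generated by the $s_j$, $j\in J$, has underlying set $W_J$ and is the Hecke monoid of $M_J$. Juxtaposition always denotes the product in the group.

\subsection{Light and parabolic homomorphisms}\label{subs:homs}
Let $M'$ be a second Coxeter matrix, over $I'$, and denote the generators of $W(M')$ by $s'_i$, $i\in I'$. For a homomorphism of monoids $\phi:(W(M'),\star)\to(W(M),\star)$ and $K'\subset I'$, put
\[
[\phi](K')=\bigcup_{i\in K'}\supp\phi(s'_i).
\]

\begin{definition}[{\cite[\S\S3.4, 4.1]{BGL}}]
The homomorphism $\phi$ is \emph{light} if $\phi(s'_i)\in\{1\}\cup\{s_j:j\in I\}$ for every $i\in I'$. It is \emph{parabolic} if, whenever $J'\subset K'\subset I'$ and $K'$ is of finite type, there is $J\subset[\phi](K')$ with $\phi(w_{J';K'})=w_{J;[\phi](K')}$.
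\end{definition}

Neither $W(M')$ nor $W(M)$ is assumed to be finite. For $J\subset I$, sending $s_i$ to itself if $i\in J$ and to $1$ otherwise respects the defining relations. This defines the light homomorphism $p_J:(W,\star)\to(W_J,\star)$.

\section{Normal elements of finite Hecke monoids}\label{sec:normal}

In this section $W=W(M)$ is finite. We first compute the principal ideals of $(W,\star)$, and then determine when the left one equals the right one.

\subsection{Principal ideals}

\begin{lemma}\label{lem:ideals}
For every $z\in W$,
\[
(zw_\circ)\star W=\Pre(z)\,w_\circ,\qquad W\star(zw_\circ)=\Suf(z)\,w_\circ.
\]
\end{lemma}

\begin{proof}
Put $x=zw_\circ$. If $x$ is a prefix of $y$, then $y\in x\star W$, as one sees by writing a suitable reduced expression of $y$ as a $\star$-product. Conversely, the set of all $y$ having $x$ as a prefix contains $x$ and, by~\eqref{eq:star}, is stable under each map $y\mapsto y\star s_i$. This and the mirror argument give
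\[
x\star W=\{y:x\in\Pre(y)\},\qquad W\star x=\{y:x\in\Suf(y)\}.
\]
Now write $y=vw_\circ$. By~\eqref{eq:w0} and the invariance of $\ell$ under inversion,
\[
\ell(y)-\ell(x)=\ell(z)-\ell(v),\qquad
\ell(x^{-1}y)=\ell(v^{-1}z),\qquad
\ell(yx^{-1})=\ell(zv^{-1}).
\]
Hence $x\in\Pre(y)$ if and only if $v\in\Pre(z)$, and $x\in\Suf(y)$ if and only if $v\in\Suf(z)$.
\end{proof}

\subsection{Balanced elements and normality}

\begin{lemma}\label{lem:balanced}
An element $z\in W$ satisfies $\Pre(z)=\Suf(z)$ if and only if $z=w_\circ^J$ for some $J\subset I$. In that case both sets are equal to $W_J$.
\end{lemma}

\begin{proof}
Every prefix and every suffix of $w_\circ^J$ lies in $W_J$. By~\eqref{eq:w0}, every element of $W_J$ is both a prefix and a suffix of $w_\circ^J$.

Conversely, suppose that $\Pre(z)=\Suf(z)$. Choose a reduced expression $z=s_{i_1}\cdots s_{i_r}$ and let $J=\{i_1,\dots,i_r\}$. For each $1\le k\le r$, the prefix $s_{i_1}\cdots s_{i_k}$ is also a suffix, so some reduced expression of $z$ ends with $s_{i_k}$. Thus $z\in W_J$ and $\ell(zs_j)<\ell(z)$ for all $j\in J$, which means that $z=w_\circ^J$.
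\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Replacing $M$ by $M_K$, we may assume that $K=I$. Write $x=zw_\circ$. By Lemma~\ref{lem:ideals}, $x$ is normal if and only if $\Pre(z)=\Suf(z)$. By Lemma~\ref{lem:balanced}, this happens if and only if $x=w_\circ^Jw_\circ$ for some $J\subset I$.
\end{proof}

\section{Light homomorphisms and products of parabolic elements}

\subsection{Parabolicity of light homomorphisms}\label{subs:light}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi:(W(M'),\star)\to(W(M),\star)$ be light, let $J'\subset K'\subset I'$ with $K'$ of finite type, and put $K=[\phi](K')$. The monoid $\phi(W_{K'}(M'))$ is generated by the $\phi(s'_i)$, $i\in K'$. Apart possibly from $1$, these are exactly the $s_k$, $k\in K$. Therefore
\begin{equation}\label{eq:onto}
\phi(W_{K'}(M'))=W_K(M),
\end{equation}
and in particular $K$ is of finite type. By Theorem~\ref{thm:normal},
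\[
w_{J';K'}\star W_{K'}(M')=W_{K'}(M')\star w_{J';K'}.
\]
Applying $\phi$ and using~\eqref{eq:onto}, we see that $\phi(w_{J';K'})$ is normal in $(W_K(M),\star)$. By Theorem~\ref{thm:normal} again, it equals $w_{J;K}$ for some $J\subset K$.
\end{proof}

\begin{remark}
Lightness was used only to obtain~\eqref{eq:onto}. So every surjective homomorphism between finite Hecke monoids, light or not, takes $I'$-parabolic elements to $I$-parabolic ones. Surjectivity cannot be omitted. For instance, $s'_1\mapsto s_1$, $s'_2\mapsto w_\circ$ defines a homomorphism from type $A_1\times A_1$ to type $A_2$, and it sends $w_{\{2\};\{1,2\}}=s'_1$ to $s_1$, which is not normal.
\end{remark}

\subsection{The monoid of parabolic elements}

It remains to prove Corollary~\ref{cor:monoid}. The restriction of $p_J$ to $W_L(M)$ is $p_{J\cap L}$, so we may assume that $L=I$ and $W$ is finite. Abbreviate $w_J=w_{J;I}$ and $J\star K=J\star_IK$. Lemmata~\ref{lem:ideals} and~\ref{lem:balanced} give
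\begin{equation}\label{eq:coset}
w_J\star W=W_Jw_\circ=W\star w_J,\qquad J\subset I.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:monoid}]
The identity is normal, and if $x$ and $y$ are normal then
\[
x\star y\star W=x\star W\star y=W\star x\star y.
\]
By Theorem~\ref{thm:normal}, the $w_J$ therefore form a submonoid. Since $w_J\star w_K$ lies in both $W_Jw_\circ$ and $W_Kw_\circ$ by~\eqref{eq:coset}, we have $J\star K\subset J\cap K$.

The map $\tau(w)=w_\circ w^{-1}w_\circ$ is a length-preserving anti-automorphism of the group $W$. It permutes the $s_i$, and so by~\eqref{eq:star} it is also an anti-automorphism of $(W,\star)$. It fixes every $w_J$, whence $w_J\star w_K=\tau(w_J\star w_K)=w_K\star w_J$. This proves part~(a).

For part~(b), we claim that
\begin{equation}\label{eq:action}
s_i\star(uw_J)=(p_J(s_i)\star u)\,w_J,\qquad i\in I,\ u\in W_J.
\end{equation}
By~\eqref{eq:w0}, $\ell(uw_J)=\ell(u)+\ell(w_\circ)-\ell(w_\circ^J)$ for all $u\in W_J$. Together with~\eqref{eq:star}, this gives~\eqref{eq:action} for $i\in J$. Let $i\notin J$. The coset $W_Jw_\circ$ is a left ideal by~\eqref{eq:coset}, and it contains $uw_J$ but not $s_iuw_J$. Hence $s_i\star(uw_J)=uw_J$, as claimed.

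Starting from $u=1$ and applying~\eqref{eq:action} along a reduced expression of $w\in W$, we obtain $w\star w_J=p_J(w)\,w_J$. For $w=w_K$ this yields
\[
p_J(w_K)=w_{J\star K}\,w_J^{-1}=w_\circ^{J\star K}w_\circ^J=w_{J\star K;J}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGL24}
A.~Berenstein, J.~Greenstein and J.-R.~Li,
\emph{Hecke and Artin monoids and their homomorphisms},
arXiv:2405.18821 (2024).

\bibitem{BGL}
A.~Berenstein, J.~Greenstein and J.-R.~Li,
\emph{Hecke monoids, their homomorphisms and parabolicity},
arXiv:2605.09761 (2026).

\bibitem{BK}
A.~Berenstein and D.~Kazhdan,
\emph{Geometric and unipotent crystals. II. From unipotent bicrystals to crystal bases},
Quantum groups, Contemp. Math., vol.~433, Amer. Math. Soc., 2007, pp.~13--88.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics, vol.~231, Springer, 2005.

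\bibitem{God}
E.~Godelle,
\emph{Parabolic subgroups of Garside groups},
J. Algebra \textbf{317} (2007), 1--16; arXiv:math/0402389.

\bibitem{He}
X.~He,
\emph{A subalgebra of $0$-Hecke algebra},
J. Algebra \textbf{322} (2009), 4030--4039; arXiv:0904.1786.

\bibitem{Ken}
T.~Kenney,
\emph{Coxeter groups, Coxeter monoids and the Bruhat order},
J. Algebraic Combin. \textbf{39} (2014), 719--731.

\end{thebibliography}

\end{document}
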